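\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\suchthat}{\mathrel{;}}

\title[Discontinuous boundary data by monotone approximation]{Discontinuous boundary data for the complex Monge--Amp\`ere equation by monotone approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nilsson's theorem that the Dirichlet problem for the complex Monge--Amp\`ere equation, with a compliant measure and bounded boundary data, is uniquely solvable exactly when the discontinuities of the data form a b-pluripolar set. One increasing sequence of solutions with continuous data yields existence, the necessity of b-pluripolarity and the interior regularity. The only tools are the classical domination principle and the continuity of the Monge--Amp\`ere operator along increasing sequences. For continuously compliant measures, the argument also locates the discontinuities of the solution in the b-pluripolar hull itself, which refines the original estimate.
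\end{abstract}

\maketitle

\section{Introduction}
In classical potential theory, the Dirichlet problem for discontinuous data can be reduced to the one for continuous data. The solution depends monotonically on the boundary function, so one may pass to monotone limits, an idea that goes back to Wiener~\cite{wiener}. Uniqueness is then a consequence of the extended maximum principle, which allows a small part of the boundary to be disregarded; see~\cite[Chapters~3 and~4]{ransford}.

The corresponding question on a B-regular domain \(\Omega \Subset \C^n\) was settled by Nilsson~\cite[Theorem~2.3]{nilsson2}. Let \(\phi:\bd\Omega\to\R\) be bounded, with set of discontinuities \(E\), and let \(\mu\) be a measure for which the Monge--Amp\`ere equation is solvable with arbitrary continuous boundary data. He showed that
\begin{equation}\label{DP}\tag{$*$}
\begin{cases}
u \in \psh(\Omega)\cap L^\infty(\Omega) \\
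(dd^cu)^n=\mu \\
\lim_{\Omega \ni z \to \zeta} u(z) = \phi(\zeta),\quad \forall \zeta \in \bd\Omega \setminus E
\end{cases}
\end{equation}
is uniquely solvable if and only if \(E\) is \textit{b-pluripolar} in the sense of Djire and Wiegerinck~\cite{djire}, and he estimated the set where the solution can be discontinuous. His solution is a Perron--Bremermann envelope of subsolutions. The equation is verified by balayage, which requires solving it locally with the measure \(\mu\), and the boundary values are checked with barriers. Uniqueness comes from an extension of Rashkovskii's integral comparison principle~\cite[Lemma~3.5]{rashkovskii}. The converse uses that negligible sets are pluripolar, and the regularity uses the Kat\v{e}tov--Tong insertion theorem. The later treatment of unbounded data in~\cite{nilsson3} takes this theorem as its starting point.

In Section~2 we prove the whole theorem without any of these tools. The point is that Wiener's reduction does not need linearity. Solutions with continuous data all have the same measure \(\mu\), so their increasing limits solve the equation automatically, and the boundary values are read off from a two-sided bound. This works for \emph{every} bounded boundary function. Applied to \(\phi\) lowered on compact subsets of \(E\), the same construction shows that uniqueness forces b-pluripolarity. When the approximating solutions are continuous, it also gives continuity at each point outside the b-pluripolar hull of \(E\). In Section~3 we give an example where this describes the discontinuities exactly, while the estimate in~\cite{nilsson2}, and its version in terms of the closure of the hull~\cite{nilsson3}, exclude no point.

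Several steps have precedents. The truncated perturbation in Lemma~\ref{perturb} is the one used in~\cite{nilsson2}, following~\cite{rashkovskii}; we insert it directly into the domination principle. The series in the proof of necessity is also taken from~\cite{nilsson2}, with a different choice of terms. Continuous minorants of the data appear in the regularity proof there, and in the work on envelopes of Nilsson and Wikstr\"om~\cite{nw}, Dieu, Long and Hieu~\cite{dlh}, and Dao and Nguyen~\cite{dao}. For envelopes with no prescribed measure, which correspond to \(\mu=0\), continuity at each point outside a hull of this kind is proved in~\cite{dlh}.

\section{Solutions as increasing limits}
Throughout, \(\Omega\subset\C^n\) is a bounded domain and \(\lambda\) is Lebesgue measure. For a function \(v\) on \(\Omega\), we let \(v^*\) and \(v_*\) denote its upper and lower semicontinuous regularizations, defined on \(\bar\Omega\). We rely on two theorems of Bedford and Taylor~\cite{bt}; see also~\cite[Sections~3.6 and~3.7]{klimek}.
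\begin{enumerate}
\item[(D)] \textit{Domination.} If \(u,w\in\psh(\Omega)\cap L^\infty(\Omega)\) satisfy \((dd^cw)^n\geq(dd^cu)^n\) in \(\Omega\) and \((w-u)^*\leq0\) on \(\bd\Omega\), then \(w\leq u\).
\item[(M)] \textit{Monotone convergence.} If \((u_j)\) is an increasing, uniformly bounded sequence in \(\psh(\Omega)\), then \(u=(\lim u_j)^*\) is plurisubharmonic, \(u_j\to u\) \(\lambda\)-almost everywhere, and \((dd^cu_j)^n\to(dd^cu)^n\) weakly.
\end{enumerate}
In (D), one may add an unbounded negative term to \(w\).

\begin{lemma}\label{perturb}
Let \(u,w\in\psh(\Omega)\cap L^\infty(\Omega)\) have the same Monge--Amp\`ere measure, and let \(v\leq0\) be plurisubharmonic. If \((w+v-u)^*\leq0\) on \(\bd\Omega\), then \(w+v\leq u\) in \(\Omega\).
\end{lemma}
\begin{proof}
Put \(C=\sup|w-u|\) and \(\tilde w=w+\max\{v,-C\}\). This function is bounded, and \((dd^c\tilde w)^n\geq(dd^cw)^n\) since mixed Monge--Amp\`ere measures are positive. Moreover \(\tilde w-u\leq\max\{w+v-u,0\}\). By (D), \(w+v\leq\tilde w\leq u\).
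\end{proof}

The following terminology is from~\cite{nilsson1}.

\begin{definition}
A measure \(\mu\) on \(\Omega\) is \textit{compliant} if to each \(f\in C(\bd\Omega)\) there corresponds a unique \(u_f\in\psh(\Omega)\cap L^\infty(\Omega)\) with \((dd^cu_f)^n=\mu\) and with limit \(f(\zeta)\) at every \(\zeta\in\bd\Omega\). It is \textit{continuously compliant} if, in addition, every \(u_f\) is continuous.
\end{definition}

Fix a compliant measure \(\mu\). By (D), \(f\leq g\) implies \(u_f\leq u_g\). For a bounded function \(\psi:\bd\Omega\to\R\), the usual Lipschitz approximations
\[
\psi_j(\zeta):=\inf_{\eta\in\bd\Omega}\big(\psi(\eta)+j|\zeta-\eta|\big),\qquad
\psi^j(\zeta):=\sup_{\eta\in\bd\Omega}\big(\psi(\eta)-j|\zeta-\eta|\big)
\]
satisfy \(\psi_j\leq\psi_{j+1}\leq\psi\leq\psi^j\), and both tend to \(\psi(\zeta)\) when \(\psi\) is continuous at \(\zeta\). We define
\[
U_\psi:=\big(\lim_{j\to\infty}u_{\psi_j}\big)^*.
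\]

\begin{lemma}\label{limit}
The function \(U_\psi\) is bounded and plurisubharmonic, \((dd^cU_\psi)^n=\mu\), and \(U_\psi\) has the limit \(\psi(\zeta)\) at each point \(\zeta\in\bd\Omega\) where \(\psi\) is continuous.
\end{lemma}
\begin{proof}
The sequence \((u_{\psi_j})\) increases and lies below each of the bounded, upper semicontinuous functions \(u_{\psi^k}\). Hence
\[
u_{\psi_k}\leq U_\psi\leq u_{\psi^k}\qquad\text{for all }k,
\]
and (M) shows that \(U_\psi\) is plurisubharmonic with \((dd^cU_\psi)^n=\mu\). All cluster values of \(U_\psi\) at \(\zeta\) lie between \(\psi_k(\zeta)\) and \(\psi^k(\zeta)\), and we let \(k\to\infty\).
\end{proof}

For \(E\subset\bd\Omega\), write
\[
\F_E:=\{v\in\psh(\Omega)\suchthat v\not\equiv-\infty,\ v<0,\ v^*=-\infty\text{ on }E\}.
\]
The set \(E\) is \textit{b-pluripolar} if \(\F_E\neq\emptyset\), and its \textit{b-pluripolar hull} is
\[
\hat E:=\{z\in\bar\Omega\suchthat v^*(z)=-\infty\text{ for all }v\in\F_E\}.
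\]
We can now state and prove Nilsson's theorem, with the refined estimate.

\begin{theorem}\label{main}
Let \(\mu\) be a compliant measure on a B-regular domain \(\Omega\), let \(\phi:\bd\Omega\to\R\) be bounded, and let \(E\) be its set of discontinuities. Then \eqref{DP} has a solution, and the solution is unique if and only if \(E\) is b-pluripolar. If \(\mu\) is continuously compliant, the discontinuities of the solution are contained in \(\hat E\), and hence in
\[
\bigcap_{v\in\F_E}\{v_*=-\infty\}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{limit}, \(u:=U_\phi\) solves \eqref{DP}.

\smallskip
\textit{Sufficiency.} Let \(v\in\F_E\), let \(w\) be another solution, and let \(\varepsilon>0\). We have \((w+\varepsilon v-u)^*\leq0\) on all of \(\bd\Omega\), because \(w-u\) tends to \(0\) outside \(E\) and is bounded, while \(v\) tends to \(-\infty\) on \(E\). Lemma~\ref{perturb} gives \(w+\varepsilon v\leq u\). Letting \(\varepsilon\to0\), we get \(w\leq u\) almost everywhere, and by symmetry \(w=u\) almost everywhere. Both functions are plurisubharmonic, so \(w=u\).

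\smallskip
\textit{Necessity.} Suppose that \(u\) is the only solution. After subtracting a constant, we may assume that \(\phi\leq0\). The set \(E\) is the increasing union of the compact sets \(K_m\), \(m\geq1\), on which the oscillation of \(\phi\) is at least \(1/m\). Fix \(m\) and consider
\[
\psi:=\phi-4^m\chi_{K_m}.
\]
Since \(K_m\) is closed, \(\psi\) agrees with \(\phi\) near every point outside \(E\). Thus \(U_\psi\) solves \eqref{DP} by Lemma~\ref{limit}, and so \(U_\psi=u\). It follows that \(u_{\psi_j}\nearrow u\) almost everywhere. Taking \(w_m:=u_{\psi_j}\) with \(j\) large, we obtain a plurisubharmonic function with
\[
w_m\leq0,\qquad w_m^*\leq-4^m\text{ on }K_m,\qquad \int_\Omega w_m\,d\lambda\geq\int_\Omega u\,d\lambda-1.
\]
The partial sums of \(v:=\sum_{m\geq1}2^{-m}w_m\) decrease and \(\int_\Omega v\,d\lambda>-\infty\), so \(v\) is plurisubharmonic and \(v\not\equiv-\infty\). From \(v\leq2^{-m}w_m\) we see that \(v^*\leq-2^m\) on \(K_m\). Each point of \(E\) lies in \(K_m\) for all large \(m\), so \(v-1\in\F_E\).

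\smallskip
\textit{Continuity.} Let \(\mu\) be continuously compliant. If \(\F_E=\emptyset\), then \(\hat E=\bar\Omega\) and there is nothing to prove. Otherwise \(u\) is the unique solution. As \(E\subset\hat E\), we need only consider a point \(z_0\in\Omega\setminus\hat E\). Choose \(v\in\F_E\) with \(v(z_0)>-\infty\), and let \(\varepsilon>0\). The compact sets
\[
\{\zeta\in\bd\Omega\suchthat (u+\varepsilon v)^*(\zeta)\geq\phi_j(\zeta)+\varepsilon\}
\]
decrease with \(j\). Their intersection is empty, since \((u+\varepsilon v)^*\) equals \(-\infty\) on \(E\) and is at most \(\phi=\lim\phi_j\) on \(\bd\Omega\setminus E\). Hence one of them is empty. For that \(j\), Lemma~\ref{perturb} and the definition of \(u\) give
\[
u-\varepsilon+\varepsilon v\leq u_{\phi_j}\leq u.
\]
The middle function is continuous, so
\[
\liminf_{z\to z_0}u(z)\geq u_{\phi_j}(z_0)\geq u(z_0)-\varepsilon+\varepsilon v(z_0).
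\]
Letting \(\varepsilon\to0\) shows that the upper semicontinuous function \(u\) is continuous at \(z_0\). The last inclusion in the theorem holds because \(v_*\leq v^*\).
\end{proof}

\begin{remark}
The proof applies verbatim if \(E\) is any \(F_\sigma\) set containing the discontinuities of \(\phi\), with \((K_m)\) any increasing sequence of compact sets whose union is \(E\). The \(F_\sigma\) property is used only for necessity, and B-regularity enters only through the compliance of \(\mu\).
\end{remark}

\begin{remark}
In~\cite{nilsson2}, the terms of the series come from lowering \(\phi\) on all of \(E\) and approximating the result from below by continuous functions. This calls for the lowered function to be lower semicontinuous, which may fail if \(E\) is not closed. Lowering \(\phi\) on \(K_m\) avoids the issue.
\end{remark}

\section{Dense discontinuity sets in the unit ball}
When \(E\) is b-pluripolar, \(\hat E\cap\Omega\) is pluripolar. The set \(\bigcap_{v\in\F_E}\{v_*=-\infty\}\) can be much larger, as we see by condensing the singularity in~\cite[Example~2.4]{nilsson2}. This example is not needed for the proof of Theorem~\ref{main}.

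\begin{example}
Let \(B\subset\C^2\) be the unit ball, on which \(\mu=0\) is continuously compliant. The function
\[
s(t):=\max\Big\{\sum_{l\geq1}2^{-l}\log|t-2^{-l}|,\,-2\Big\}
\]
is subharmonic and locally bounded on \(\C\), and continuous for \(t\neq0\). It is discontinuous at the origin, since \(s(2^{-l})=-2<-2\log2=s(0)\). Let \(A=\{a_1,a_2,\dots\}\) be a dense set of distinct points in the unit disk \(D\), and put
\[
u(z_1,z_2):=\sum_{k\geq1}2^{-k}s(z_1-a_k).
\]
The series converges uniformly on \(\bar B\), and \((dd^cu)^2=0\) because \(u\) depends only on \(z_1\). The discontinuity sets of \(u|_B\) and \(\phi:=u|_{\bd B}\) are
\[
X=\{z\in B\suchthat z_1\in A\}\quad\text{and}\quad E=\{\zeta\in\bd B\suchthat\zeta_1\in A\},
\]
and \(u\) solves \eqref{DP}. Given \(b\in D\setminus A\), we can choose \(c_k>0\) so small that
\[
\sum_{k\geq1}c_k\log\frac{|z_1-a_k|}{2}
\]
is finite for \(z_1=b\), and this function then belongs to \(\F_E\). Thus \(E\) is b-pluripolar and \(\hat E\cap B\subset X\). On the other hand, the maximum principle on the disks \(\{z_1=a_k\}\cap B\) shows that every \(v\in\F_E\) equals \(-\infty\) on \(X\). Therefore \(\hat E\cap B=X\) is exactly the set of discontinuities of the solution in \(B\). Since \(X\) is dense, \(v_*\equiv-\infty\) for every \(v\in\F_E\).
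\end{example}

\begin{thebibliography}{99}

\bibitem{bt}
E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), pp.~1--40.

\bibitem{dao}
H. H. Dao and Q. D. Nguyen, \emph{Complex Dirichlet problem with unbounded boundary values}, arXiv:2610.00914 (2026).

\bibitem{dlh}
N. Q. Dieu, T. V. Long and T. D. Hieu, \emph{Dirichlet problem for plurisubharmonic functions on bounded quasi B-regular domains in \(\C^n\)}, arXiv:2509.12063 (2025).

\bibitem{djire}
I. K. Djire and J. Wiegerinck, \emph{Characterizations of boundary pluripolar hulls}, Complex Var. Elliptic Equ. 61 (2016), pp.~1133--1144.

\bibitem{klimek}
M. Klimek, \emph{Pluripotential Theory}, Oxford University Press (1991).

\bibitem{nilsson1}
M. Nilsson, \emph{Continuity of envelopes of unbounded plurisubharmonic functions}, Math. Z. 301 (2022), pp.~3959--3971.

\bibitem{nilsson2}
M. Nilsson, \emph{Plurisubharmonic functions with discontinuous boundary behavior}, arXiv:2210.00768 (2022).

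\bibitem{nilsson3}
M. Nilsson, \emph{Quasibounded solutions to the complex Monge--Amp\`ere equation}, arXiv:2505.09301 (2025).

\bibitem{nw}
M. Nilsson and F. Wikstr\"om, \emph{Quasibounded plurisubharmonic functions}, arXiv:2005.09505 (2020).

\bibitem{ransford}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995).

\bibitem{rashkovskii}
A. Rashkovskii, \emph{Rooftop envelopes and residual plurisubharmonic functions}, Ann. Polon. Math. 128 (2022), pp.~159--191.

\bibitem{wiener}
N. Wiener, \emph{Discontinuous boundary conditions and the Dirichlet problem}, Trans. Amer. Math. Soc. 25 (1923), pp.~307--314.

\end{thebibliography}
\end{document}
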